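\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorems*}{Main Theorems}
\newtheorem*{corollaries*}{Corollaries}
\newtheorem*{fact*}{Fact}

\newcommand{\Vopenka}{Vop\v{e}nka}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\GB}{\mathrm{GB}}
\newcommand{\GBC}{\mathrm{GBC}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\VP}{\mathrm{VP}}
\newcommand{\VS}{\mathrm{VS}}
\newcommand{\restrict}{\mathbin{\upharpoonright}}
\newcommand{\forces}{\Vdash}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bS}{\mathbb{S}}

\title[The \Vopenka\ principle and trees of structures]{A tree argument for the conservativity of the \Vopenka\ principle over the \Vopenka\ scheme}
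\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hamkins's theorem that every model of $\ZFC$ and the \Vopenka\ scheme has two class forcing extensions with no new sets, both satisfying $\GBC$, such that the second-order \Vopenka\ principle fails in one and holds in the other. The proof uses neither extendible cardinals nor Laver functions. It rests on the observation that the scheme applies along the nodes of any definable tree of height $\Ord$ with set-sized levels, whether or not the tree has a branch.
\end{abstract}

\maketitle

\noindent
Say that a class of structures for one set-sized first-order language has the \emph{\Vopenka\ property} if it is a set or else one of its members embeds elementarily into a different member. The \emph{\Vopenka\ principle} $\VP$ states that all such classes have this property. It is an axiom in the language of G\"odel--Bernays set theory $\GB$. We write $\GB+\AC$ when choice is assumed for sets, and $\GBC$ when global choice is assumed.

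The \emph{\Vopenka\ scheme} $\VS$ demands the property only of the classes definable in $\seq{V,\in}$, and so it can be added to $\ZFC$. Definitions may always use set parameters. Hamkins \cite{Ham16} determined how the two axioms are related, and our purpose is to give a simpler proof of his results.

\begin{maintheorems*}[Hamkins]
Assume $\ZFC+\VS$.
\begin{enumerate}
\item Some class forcing extension with no new sets satisfies $\GBC+\VS+\neg\VP$.
\item Some class forcing extension with no new sets satisfies $\GBC+\VP$.
\end{enumerate}
\end{maintheorems*}

\noindent
We prove (1) as theorem~\ref{Theorem.Fails} and (2) as theorem~\ref{Theorem.Holds}. The metamathematical consequences follow in corollaries~\ref{Corollary.Conservative} and~\ref{Corollary.Equiconsistent}.

\begin{corollaries*}\
\begin{enumerate}
\item If $\ZFC+\VS$ is consistent, then $\GBC+\VS$ does not prove $\VP$.
\item The theories $\ZFC+\VS$, $\GBC+\VS$ and $\GBC+\VP$ are equiconsistent.
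\item These theories prove the same first-order sentences of set theory.
\end{enumerate}
\end{corollaries*}

The proof in \cite{Ham16} first characterizes both axioms by $A$-extendible cardinals. It then constructs Laver-style guessing sets for these cardinals, called stretchable sets, and uses them to produce an $A$-extendible cardinal for each class $A$ of the extension. None of these steps is needed here. We apply the \Vopenka\ property once, to get one embedding (lemma~\ref{Lemma.Embedding}), and both theorems follow from that lemma. The only outside results used are the Kunen inconsistency and the basic theory of critical points and of closed class forcing. All of these are also used in \cite{Ham16}, and we state them below.

\section{Embeddings that respect a class sequence}

Suppose that $\lambda$ is a limit ordinal and $j:V_\lambda\to V_\theta$ is an elementary embedding that moves some ordinal. Recall that the least ordinal $\kappa$ moved, the \emph{critical point}, is an uncountable regular cardinal, that $\kappa<j(\kappa)$, and that $j$ fixes every element of $V_\kappa$. We use the Kunen inconsistency \cite{Kun71} in the following form \cite[corollary~23.14]{Kan03}: \emph{for every ordinal $\delta$, the identity is the only elementary embedding of $V_{\delta+2}$ into itself.}

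The lemma is a variant of the standard way of getting large cardinals from the \Vopenka\ principle, by applying it to ranks with added structure; see \cite[section~6]{SRK78} and \cite[section~24]{Kan03}.

\begin{lemma}[$\GB+\AC$]\label{Lemma.Embedding}
Let $X=\seq{X_\alpha\mid\alpha\in\Ord}$ be a class sequence of sets, and suppose that every class of structures definable from $X$ has the \Vopenka\ property. Then there are limit ordinals $\lambda,\theta$ and an elementary embedding $j:V_\lambda\to V_\theta$, with a critical point $\kappa$, such that
\begin{enumerate}
\item $X_\xi\in V_\kappa$ for every $\xi<\kappa$, and
\item $X_\kappa\in V_\lambda$ and $j(X_\kappa)=X_{j(\kappa)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $\alpha$, let $\lambda_\alpha$ be the least limit ordinal with $X\restrict(\alpha+1)\in V_{\lambda_\alpha}$. The structures $\seq{V_{\lambda_\alpha},\in,X\restrict(\alpha+1)}$, in which the last entry interprets a constant symbol, form a proper class. So for some $\alpha\neq\beta$ there is an elementary embedding $j:V_{\lambda_\alpha}\to V_{\lambda_\beta}$ sending $X\restrict(\alpha+1)$ to $X\restrict(\beta+1)$. Comparing domains gives $j(\alpha)=\beta$, so $j$ has a critical point $\kappa\leq\alpha$. Comparing values gives $j(X_\xi)=X_{j(\xi)}$ for all $\xi\leq\alpha$, which proves (2).

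If $\xi<\kappa$, then $j$ fixes $X_\xi$, and hence also its rank $\delta$. So $j$ restricts to an elementary embedding of $V_{\delta+2}$ into itself, which is the identity by the Kunen inconsistency. Since $j$ moves $\kappa$, we have $\delta<\kappa$, which proves (1).
\end{proof}

\section{Tree characterization of the \Vopenka\ scheme}

An \emph{$\Ord$-tree of $\cL$-structures} is a class $T$ of ordinal-length sequences of $\cL$-structures, closed under initial segments, such that for every ordinal $\alpha$ the members of $T$ of length $\alpha$ form a nonempty set $T_\alpha$. A definable tree of this kind need not have a definable cofinal branch (see \cite{EH18}), so the scheme cannot simply be applied to a branch. We show that no branch is needed.

\begin{theorem}\label{Theorem.Trees}
Over $\ZFC$, the following schemes are equivalent.
\begin{enumerate}
\item The \Vopenka\ scheme.
\item For every set-sized language $\cL$ and definable $\Ord$-tree $T$ of $\cL$-structures, there are $u\in T$ and $\xi<\eta$ in the domain of $u$ such that $u(\xi)$ embeds elementarily into $u(\eta)$.
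\end{enumerate}
\end{theorem}

\begin{proof}
($1\to2$) Apply lemma~\ref{Lemma.Embedding} to the definable sequence $X_\alpha=\seq{\cL,T_{\alpha+1}}$. We get $j:V_\lambda\to V_\theta$ with critical point $\kappa$ such that $\cL\in V_\kappa$, such that $T_{\xi+1}\in V_\kappa$ for all $\xi<\kappa$, and such that $j(T_{\kappa+1})=T_{j(\kappa)+1}$. Take any $s\in T_{\kappa+1}$, and let
\[
t=j(s)\restrict(\kappa+1)\qquad\text{and}\qquad u=j(t).
\]
Since $j(s)\in T$, we have $t\in T_{\kappa+1}$. Therefore $u$ is defined and belongs to $T_{j(\kappa)+1}$.

For $\xi<\kappa$, the structure $s(\xi)$ lies in $V_\kappa$, because $s\restrict(\xi+1)\in T_{\xi+1}$, and so $t(\xi)=j(s)(\xi)=j(s(\xi))=s(\xi)$. Thus $t$ and $s$ agree below $\kappa$. By elementarity, $u$ and $j(s)$ agree below $j(\kappa)$, and in particular at $\kappa$. Writing $M=t(\kappa)$, we conclude that
\[
u(\kappa)=j(s)(\kappa)=M\qquad\text{and}\qquad u(j(\kappa))=j(t(\kappa))=j(M).
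\]
Now $j$ fixes $\cL$ and every $\cL$-formula, and satisfaction is absolute to $V_\lambda$ and $V_\theta$. So $j$ restricts to an elementary embedding of $M$ into $j(M)$, that is, of $u(\kappa)$ into $u(j(\kappa))$.

($2\to1$) We shall not need this direction. Given a definable proper class $\cM$ of $\cL$-structures, let $\rho_\xi$ be the $\xi$th ordinal that is the rank of a member of $\cM$. Apply (2) to the tree of all sequences whose $\xi$th term, for each $\xi$, is a member of $\cM$ of rank $\rho_\xi$. Its levels are nonempty by the axiom of choice.
\end{proof}

That $j(s)$ agrees with $s$ below $\kappa$ is familiar from the proof that measurable cardinals have the tree property. The step of cutting down $j(s)$ and applying $j$ again comes from the proof of \cite[theorem~12]{Ham16}. There the segment cut from the image must match a condition given in advance, and this is what calls for a guessing principle. Here we accept whichever $t$ the embedding provides. It lies in the domain of $j$ because the whole level $T_{\kappa+1}$ does.

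\section{Forcing the principle to fail}

Let $\bP$ be a definable class partial order. A filter $G\subseteq\bP$ is \emph{generic} if it meets every definable dense subclass. A subclass of $\bP$ is \emph{${\leq}\gamma$-closed} if it contains a lower bound for each of its descending sequences of length at most $\gamma$. We call $\bP$ \emph{closed} if it is ${\leq}\gamma$-closed for every $\gamma$. We use the following standard fact; see \cite{Fel71} for the basic example, and \cite[chapter~2]{Fri00} and \cite{HKS18} for the general theory.

\begin{fact*}
Assume $\ZFC$, and suppose that for every infinite cardinal $\gamma$ the forcing $\bP$ has a definable dense ${\leq}\gamma$-closed subclass. Then a generic $G\subseteq\bP$ adds no sets, and the extension $V[G]$, whose classes are those definable in $\seq{V,\in,G}$, satisfies $\GB+\AC$. For each first-order formula $\varphi$ with a predicate for $G$, the relation $p\forces\varphi(x)$ is definable in $V$, and $\varphi(x)$ holds in $V[G]$ exactly when some $p\in G$ forces it.
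\end{fact*}

\noindent
No names are required in this setting. The forcing relation is defined by induction on formulas, with quantifiers ranging over $V$. Separation and collection hold with the predicate $G$ because closure lets a single condition meet any set-indexed family of dense open classes. The ground model need not be well-founded.

Let $\bS$ be the forcing whose conditions are all ordinal-length sequences of sets, ordered by extension. It is closed. By density, the union of a generic filter is a surjection from $\Ord$ onto $V$, so $\bS$ forces global choice.

As in \cite[theorem~11]{Ham16}, we destroy the principle by adding a club that avoids the regular cardinals. Lemma~\ref{Lemma.Embedding} shows directly that this works.

\begin{theorem}\label{Theorem.Fails}
Assume $\ZFC+\VS$. Then some class forcing extension with no new sets satisfies $\GBC+\VS+\neg\VP$.
\end{theorem}

\begin{proof}
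Let $\bQ$ consist of the nonempty closed bounded sets of ordinals containing no infinite regular cardinal, ordered by end-extension, and force with $\bS\times\bQ$. For an infinite cardinal $\gamma$, the conditions $\seq{p,c}$ with $\max c>\gamma$ are dense. They are also ${\leq}\gamma$-closed. To bound a descending sequence, take unions in both coordinates and add the supremum in the second; if that supremum is a new point, then it exceeds $\gamma$ and has cofinality at most $\gamma$, so it is not regular.

By the fact above, the extension has no new sets and satisfies $\GB+\AC$. It satisfies $\VS$, since $\seq{V,\in}$ is unchanged. The first factor provides global choice, and the second provides a club $C\subseteq\Ord$ containing no infinite regular cardinal.

Suppose that $\VP$ held in the extension. Apply lemma~\ref{Lemma.Embedding} there, taking $X_\alpha$ to be the least element of $C$ above $\alpha$. By statement (1) of the lemma, $C\cap\kappa$ is unbounded in the critical point $\kappa$. So the regular cardinal $\kappa$ belongs to $C$, a contradiction.
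\end{proof}

\section{Forcing the principle to hold}

Suppose that a condition in a closed forcing forces a class to be a counterexample to the principle. With a definable global well-order, we could build a descending $\Ord$-sequence of conditions, each naming a new member of that class, and thereby obtain a definable counterexample. This is the folklore argument that closed forcing preserves $\Pi^1_1$ statements. Without such a well-order, we use Scott's trick and keep all options of least rank at each step. The result is an $\Ord$-tree, to which theorem~\ref{Theorem.Trees} applies.

Brooke-Taylor \cite{BT11} stressed, in his work on Easton iterations, that preserving the principle does not require lifting any particular embedding. Sets of names of least rank are used by de Groot and Wo{\l}oszyn \cite{dGW26} to preserve the scheme in set-sized symmetric extensions.

\begin{theorem}\label{Theorem.Holds}
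Assume $\ZFC+\VS$. Then every definable closed class forcing $\bP$ forces $\VP$. In particular, the extension by $\bS$ has no new sets and satisfies $\GBC+\VP$.
\end{theorem}

\begin{proof}
Otherwise there are a condition $p$, a language $\cL$, and a formula with parameters defining a class $\dot\cM$ from the generic filter, such that $p$ forces that $\dot\cM$ is a proper class of $\cL$-structures with no elementary embedding between distinct members. We work in $V$.

Given a sequence $s=\seq{\seq{q_\xi,M_\xi}\mid\xi<\alpha}$ of pairs, each consisting of a condition and an $\cL$-structure, call such a pair $\seq{q,M}$ \emph{eligible after $s$} if
\[
q\leq p,\qquad q\forces M\in\dot\cM,\qquad\text{and}\qquad q\leq q_\xi\text{ and }M\neq M_\xi\text{ for all }\xi<\alpha.
\]
Call $s$ \emph{greedy} if each term $\seq{q_\xi,M_\xi}$ is eligible after $s\restrict\xi$ and has least rank among the pairs eligible after $s\restrict\xi$. The class of greedy sequences is definable, and it is closed under initial segments and under unions of set-sized chains.

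Every greedy sequence $s$ has an eligible pair. Indeed, its conditions descend, so by closure they have a lower bound $r\leq p$. This $r$ forces that the proper class $\dot\cM$ has a member outside the set $\{M_\xi\mid\xi<\alpha\}$. As no sets are added, some $q\leq r$ forces $M\in\dot\cM$ for a particular $\cL$-structure $M$ outside that set.

The greedy one-step extensions of $s$ therefore form a nonempty set. By induction on $\alpha$, the greedy sequences of length at most $\alpha$ form a set: use replacement at successor stages, and note that a sequence of limit length is determined by its proper initial segments. By Zorn's lemma this set has a maximal element, which must have length $\alpha$, since a shorter one could be extended.

Erasing the conditions from the greedy sequences thus leaves a definable $\Ord$-tree of $\cL$-structures. By theorem~\ref{Theorem.Trees}, there are a greedy sequence and indices $\xi<\eta$ for which $M_\xi$ embeds elementarily into $M_\eta$. These structures are distinct, and $q_\eta$ forces both of them into $\dot\cM$, because $q_\eta\leq q_\xi$. Since $q_\eta\leq p$, this contradicts the choice of $p$.
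\end{proof}

The theorem applies equally to the forcing $\mathrm{Add}(\Ord,1)$ used in \cite{Ham16}. The corollaries now follow as they do there.

\begin{corollary}\label{Corollary.Conservative}
The theories $\ZFC+\VS$, $\GBC+\VS$ and $\GBC+\VP$ prove the same first-order sentences of set theory.
\end{corollary}

\begin{proof}
Each theory in the list implies those before it. Conversely, if $\ZFC+\VS$ does not prove a first-order sentence $\phi$, take a countable model of $\ZFC+\VS+\neg\phi$. It has only countably many definable dense classes, so there is a generic filter for its version of $\bS$. By theorem~\ref{Theorem.Holds}, the extension satisfies $\GBC+\VP$. It has the same sets, so it also satisfies $\neg\phi$.
\end{proof}

\begin{corollary}\label{Corollary.Equiconsistent}
These three theories are equiconsistent. If they are consistent, then $\GBC+\VS$ does not prove $\VP$.
\end{corollary}

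\begin{proof}
For the first claim, apply corollary~\ref{Corollary.Conservative} to a contradictory sentence. For the second, apply theorem~\ref{Theorem.Fails} to a countable model of $\ZFC+\VS$.
\end{proof}

\begin{thebibliography}{dGW26}

\bibitem[BT11]{BT11}
A.~D. Brooke-Taylor, \emph{Indestructibility of Vop\v{e}nka's Principle}, Arch. Math. Logic \textbf{50} (2011), 515--529.

\bibitem[dGW26]{dGW26}
T.~de Groot and W.~A. Wo{\l}oszyn, \emph{Vop\v{e}nka's Principle without Choice: preservation under symmetric extensions}, arXiv:2609.06856, 2026.

\bibitem[EH18]{EH18}
A.~Enayat and J.~D. Hamkins, \emph{ZFC proves that the class of ordinals is not weakly compact for definable classes}, J. Symb. Log. \textbf{83} (2018), 146--164.

\bibitem[Fel71]{Fel71}
U.~Felgner, \emph{Comparison of the axioms of local and universal choice}, Fund. Math. \textbf{71} (1971), 43--62.

\bibitem[Fri00]{Fri00}
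S.~D. Friedman, \emph{Fine Structure and Class Forcing}, de Gruyter, Berlin, 2000.

\bibitem[Ham16]{Ham16}
J.~D. Hamkins, \emph{The Vop\v{e}nka principle is inequivalent to but conservative over the Vop\v{e}nka scheme}, arXiv:1606.03778, 2016.

\bibitem[HKS18]{HKS18}
P.~Holy, R.~Krapf and P.~Schlicht, \emph{Characterizations of pretameness and the Ord-cc}, Ann. Pure Appl. Logic \textbf{169} (2018), 775--802.

\bibitem[Kan03]{Kan03}
A.~Kanamori, \emph{The Higher Infinite}, second edition, Springer, Berlin, 2003.

\bibitem[Kun71]{Kun71}
K.~Kunen, \emph{Elementary embeddings and infinitary combinatorics}, J. Symb. Log. \textbf{36} (1971), 407--413.

\bibitem[SRK78]{SRK78}
R.~M. Solovay, W.~N. Reinhardt and A.~Kanamori, \emph{Strong axioms of infinity and elementary embeddings}, Ann. Math. Logic \textbf{13} (1978), 73--116.

\end{thebibliography}

\end{document}
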